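\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ba}{\bar\alpha}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Efficient Mean Estimation with Pure Person-Level Privacy:\\ A Threshold at $\sqrt d$ Samples per Person}
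\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many people a polynomial-time algorithm needs to estimate a mean under pure person-level differential privacy. Each of $n$ people holds $m$ samples from a $d$-dimensional distribution with bounded $k$-th moments. Agarwal et al.\ found the sample complexity using an exponential-time estimator and left efficient estimation open. For $k\ge4$, we give a polynomial-time $\eps$-DP estimator that reaches $\ell_2$ error $\alpha$ with
\[
n=\tilde O\left(\frac d{\alpha^2m}+\frac d{\alpha m^{1/2}\eps}+\frac{d^{\,1+\frac{k-2}{4(k-1)}}}{\alpha^{k/(k-1)}m\eps}+\frac d\eps\right)
\]
people. This is optimal among all estimators once $m$ exceeds $\sqrt d$ by a factor depending only on $\alpha\sqrt m$ and $k$. We then show that neither the threshold $\sqrt d$ nor the exponent in the third term can be improved in polynomial time, even for Gaussian data and constant success probability. The lower bound assumes the hardness of a form of non-Gaussian component analysis, which we prove for low-degree polynomials.
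\end{abstract}

\section{Introduction}

Suppose that $n$ people each hold $m$ independent samples from a distribution $\cD$ on $\R^d$, and that we want to estimate its mean $\mu$ to $\ell_2$ error $\alpha$. \emph{Person-level} differential privacy (DP) \cite{DMNS06,LSA21} asks that the output be nearly unaffected when one person's samples are all replaced. Under \emph{pure} $\eps$-DP this must hold with no exceptional event.

Agarwal, Kamath, Majid, Mouzakis, Silver and Ullman \cite{AKM25} studied distributions with $\|\mu\|\le R$ whose $k$-th central moment is at most $1$ in every direction. They showed that the number of people needed under pure DP is
\begin{equation}\label{eq:opt}
\tilde\Theta\left(\frac d{\alpha^2m}+\frac d{\alpha m^{1/2}\eps}+\frac d{\alpha^{k/(k-1)}m\eps}+\frac{d\log R}\eps\right).
\end{equation}
Under approximate DP, the optimal rate is reached in polynomial time \cite{AKM25,Low26}. The estimator behind \eqref{eq:opt} takes exponential time, and \cite{AKM25} leave open whether it can be made efficient.

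The known efficient estimators fall short in two ways. Running the estimator of Hopkins, Kamath and Majid \cite{HKM22} on the per-person averages takes $\tilde O(d/(\alpha^2m\eps))$ people. That is the rate for $k=2$, so higher moments are wasted. Estimating each coordinate separately does use higher moments, but takes at least $d^{3/2}/(\alpha m^{1/2}\eps)$ people.

\subsection{Results and Techniques}

Our main result is an efficient estimator that matches three of the four terms of \eqref{eq:opt}. Put
\[
c_k=\frac{\max\{k-2,\,2\}}{4(k-1)}.
\]

\begin{theorem}[Informal, see Theorem~\ref{thm:upper}]\label{thm:i1}
For every $k>2$, there is a polynomial-time person-level $\eps$-DP estimator that has error at most $\alpha$ with probability $2/3$, given
\[
n=\tilde O\left(\frac d{\alpha^2m}+\frac d{\alpha m^{1/2}\eps}+\frac{d^{1+c_k}}{\alpha^{k/(k-1)}m\eps}+\frac{d\log R}\eps\right)
\]
people. The degree of the polynomial does not depend on $k$.
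\end{theorem}

It helps to measure the error in units of one person's own error, $\ba=\alpha\sqrt m$. The problem is only interesting for $\ba\le1$, since otherwise $\tilde O(d\log R/\eps)$ people suffice by \cite{HKM22}. For $k\ge4$, the third term is at most the second exactly when
\begin{equation}\label{eq:thr}
m\ \ge\ \sqrt d\cdot\ba^{-2/(k-2)}.
\end{equation}
In that range \emph{the optimal rate \eqref{eq:opt} is attained in polynomial time}. For $2<k<4$ the same holds with $d^{1/(k-2)}$ in place of $\sqrt d$. The theorem is also new for $m=1$. For instance, with $k=4$ it replaces the privacy cost $d/(\alpha^2\eps)$ by $d^{7/6}/(\alpha^{4/3}\eps)$.

Next we show that the loss in the third term is inherent. We assume that a variant of non-Gaussian component analysis is hard (Conjecture~\ref{conj}), and we prove unconditionally that low-degree polynomials cannot solve it (Lemma~\ref{lem:ld}).

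\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]\label{thm:i2}
Assume Conjecture~\ref{conj} and fix $\gamma>0$. If $d/\eps\le n\le (d^{4-\gamma}/(m\eps)^2)^{1/3}$, then every polynomial-time person-level $\eps$-DP estimator has error $\Omega(\sqrt{d/(\eps nm)})$ on some Gaussian with covariance at most $I$.
\end{theorem}

This error is the rate for $k=2$. Together, the two theorems locate a computational threshold.

\begin{corollary}\label{cor:main}
Assume Conjecture~\ref{conj}. Fix $k\ge4$, $R=2$ and $\gamma\in(0,1/2)$. Let $m\le\poly(d)$, let $\ba,\eps\in[d^{-\gamma/4},1]$, and let $\ba$ be below a small constant depending on $k$. The number of people needed by polynomial-time $\eps$-DP estimators is
\[
\tilde\Theta\left(\frac d{\ba^2\eps}\right)\ \text{ if } m\le d^{1/2-\gamma},
\qquad\qquad
\tilde\Theta\left(\frac d{\ba^2}+\frac d{\ba\eps}\right)\ \text{ if } m\ge d^{1/2+\gamma}.
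\]
Moreover, for each $k\ge4$, Theorem~\ref{thm:i1} is false if $c_k$ is replaced by any smaller constant.
\end{corollary}

Only the first lower bound and the last sentence use the conjecture. The gap is specific to pure DP, because approximate DP has none. We do not claim that Theorem~\ref{thm:i1} is tight at every parameter setting, and we do not know the best exponent for $2<k<4$.

\subsection{Technical Overview}

As in \cite{HKM22}, we repeatedly use the exponential mechanism to find a direction from the current estimate toward the mean. Center the samples at the current estimate and divide by a clipping level $L$. For a direction $v$, let $x_1,\dots,x_m$ be the projections of one person's samples, and put
\[
P=\sum_jx_j,\qquad Q=\sum_jx_j^2,\qquad F=\sum_jx_j^4 .
\]
The natural score is the sum over people of $P$ clipped to $[-1,1]$. Efficient sampling needs a concave score. Clipping from above preserves concavity, but clipping from below does not.

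\smallskip\textbf{Technical Challenge 1: Removing the Lower Tail.} We add to $P$ a term that is negligible on average but large when $P$ is very negative. The quantity $P^2-Q=\sum_{j\ne l}x_jx_l$ has almost zero mean whatever the covariance is, and $P+(P^2-Q)\ge-1/4-Q$. So the lower tail of $P$ has been traded for the upper tail of $Q$.

\smallskip\textbf{Technical Challenge 2: Reducing to Single Samples.} We apply the same idea to $Q$. The quantity $Q^2-F=\sum_{j\ne l}x_j^2x_l^2$ has mean $\frac{m-1}m(\E Q)^2$, which we can subtract using the other people's data. After adding it, the only uncontrolled negative term is $-F$, a sum over single samples. The added term concentrates uniformly in $v$ provided that the samples have norm at most $Ld^{1/4}$. The ideal level is $L\approx\sqrt m$, and a typical sample has norm $\sqrt d$. These are compatible exactly when $m\gtrsim\sqrt d$. Longer samples are passed to the estimator of \cite{HKM22}.

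\smallskip\textbf{Technical Challenge 3: Certifying Tails from Few Samples.} It remains to certify that a small set of people cannot have a large total $F$. We start from a recent moment certificate of Hopkins and Tiegel \cite{HT26}. We cannot apply it directly, because with so few samples the empirical high moments are large in the direction of each sample. We split the Gram matrix into three ranges and treat each differently.

\smallskip\textbf{Technical Challenge 4: Hardness at Constant Success Probability.} Pure DP is known to imply robustness when the failure probability is exponentially small \cite{GH22}. At constant failure probability we use a packing argument \cite{HT10} inside the reduction instead. We alter a few people so as to shift the mean in a hidden direction, while the data still looks Gaussian. An efficient estimator must then follow the shift. A private estimator cannot follow all of the $e^{\Omega(d)}$ possible shifts.

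\subsection{Related Work}

Item-level private mean estimation under moment bounds was studied in \cite{BD14,KSU20}, and the person-level problem in \cite{LSA21,NME22,AKM25}. Lowy \cite{Low26} closed the remaining approximate-DP gap of \cite{AKM25}. Efficient pure-DP estimators with optimal rates were known for $k=2$ \cite{HKM22} and for Gaussians \cite{HKMN23}. The Gaussian results either assume a known covariance or use $d^2$ samples to learn it. Efficient person-level learning of discrete distributions is studied in \cite{KMM26}. We take from \cite{HKM22} the use of a sum-of-squares program as a concave score over directions.

The closest algorithmic work is \cite{HT26}. For even $k$, it certifies $k$-th moments within a factor $d^{1/4-1/(2k)}$ in norm, and deduces robust estimators that use $d^{O(k)}$ samples. It does not consider privacy or batches. The partial contractions in Lemma~\ref{lem:cert}, and the resulting power of $d$, come from that paper. Related certificates for sub-Gaussian data appear in \cite{DHPT25}. Comparing an observed variance with a predicted one is the basis of filtering \cite{DKK16}, including filtering of untrusted batches of discrete data \cite{JO20,CLM20}. There the prediction comes from the model, whereas ours comes from each person's own samples.

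Computational gaps in private estimation were derived through robustness in \cite{GH22,CDMM26}, and these bounds are strongest at exponentially small failure probability. Our hard instance follows the moment-matching constructions of \cite{DKS17,DKK22}, and our low-degree calculation is in the style of \cite{KWB19,MW21}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms. The moment order $k>2$ is a fixed real number, and $O(\cdot)$ may depend on it. Running times are polynomial in the bit length of the input.

\subsection{Privacy Preliminaries}

\begin{definition}
An algorithm $M$ on $(\R^{m\times d})^n$ is \emph{person-level $\eps$-DP} if $\Pr[M(X)\in S]\le e^\eps\Pr[M(X')\in S]$ for all events $S$ and all $X,X'$ that differ in the samples of one person.
\end{definition}

If $X$ and $X'$ differ in $t$ people, the same holds with $e^{t\eps}$ (group privacy). An adaptive sequence of $\eps$-DP steps on disjoint sets of people is $\eps$-DP.

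The next fact is the main theorem of \cite{HKM22}, applied to the rescaled per-person averages.

\begin{fact}[\cite{HKM22}]\label{fact:hkm}
Suppose that $\cD$ has covariance at most $\varsigma^2I$ and mean of norm at most $R$. A polynomial-time person-level $\eps$-DP algorithm estimates the mean to error $\alpha$ with probability $0.99$, given
$\tilde O\big(\frac{\varsigma^2d}{\alpha^2m\eps}+\frac d\eps\log(2+R/\alpha)\big)$ people.
\end{fact}

We use the exponential mechanism \cite{MT07} in the following standard form. Appendix~\ref{app} derives it from log-concave sampling.

\begin{lemma}\label{lem:em}
For each dataset $X$, let $s_X$ be a concave function from the unit ball of $\R^d$ to $[-6n,6n]$. Suppose that $|s_X-s_{X'}|\le8$ for neighboring datasets, and that for $\|y\|\le1/2$ the value $s_X(y)$ can be computed within $2^{-b}$ in time polynomial in $b$ and the input size. Then a polynomial-time $\eps$-DP algorithm outputs $y$ such that, with probability $1-\beta$,
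\[
\|y\|\le1/2\quad\text{and}\quad s_X(y)\ge\max_{\|y'\|\le1/2}s_X(y')-O\big(d\log(2nd/\beta)/\eps\big).
\]
\end{lemma}

\subsection{Bounded Moments and Concentration}

For $\cD$ with mean $\mu$, let $\sigma_k(\cD)=\sup_{\|v\|=1}(\E|\ip{X-\mu,v}|^k)^{1/k}$.

\begin{fact}[\cite{Tro12,Tro16}]\label{fact:conc}
Let $S_1,\dots,S_N$ be independent, with sum $S$.
\begin{enumerate}
\item[(a)] If they are positive semidefinite $D\times D$ matrices of norm at most $\rho$, then $\Pr[\|S\|\ge t]\le D\,2^{-t/\rho}$ for all $t\ge6\|\E S\|$.
\item[(b)] If they are centered vectors in $\R^d$ of norm at most $\rho$, and $\E\|S\|^2\le V$, then $\Pr[\|S\|\ge t]\le(d+1)\exp(-t^2/(2V+\rho t))$.
\item[(c)] If they are centered symmetric $D\times D$ matrices, then
\[
(\E\|S\|^2)^{1/2}=O\Big(\sqrt{\log(2D)\,\|\E S^2\|}+\log(2D)\,\big(\E\max_i\|S_i\|^2\big)^{1/2}\Big).
\]
\end{enumerate}
\end{fact}

\subsection{Sum-of-Squares Proofs}

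Let $\cA$ be a list of polynomial constraints $g\ge0$. A \emph{basic term} is a product $h^2g_1\cdots g_j$ of degree at most $12$, where $h$ is a polynomial and the $g_i$ are in $\cA$ (repetition and $j=0$ are allowed). We write $\cA\vdash p\le q$ if $q-p$ is a sum of basic terms.

A \emph{pseudo-expectation} for $\cA$ is a linear functional $\pE$ on polynomials of degree at most $12$ that is nonnegative on basic terms. We do not require $\pE1=1$, so pseudo-expectations form a convex cone. Evaluation at a feasible point is an example. When $\pE1=1$, we have $(\pE p)^2\le\pE p^2$ for $p$ of degree at most $6$.

\section{Efficient Mean Estimation with Pure-DP}\label{sec:upper}

This section proves the following theorem.

\begin{theorem}\label{thm:upper}
Let $k>2$, $\alpha,\eps\in(0,1]$ and $R\ge2$. There is a polynomial-time person-level $\eps$-DP algorithm with the following guarantee. If $\sigma_k(\cD)\le1$ and $\|\mu\|\le R$, then given
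\[
\tilde O\left(\frac d{\alpha^2m}+\frac d{\alpha m^{1/2}\eps}+\frac{d^{1+c_k}}{\alpha^{k/(k-1)}m\eps}+\frac{d\log R}\eps\right)
\]
people, it outputs $\hat\mu$ with $\|\hat\mu-\mu\|\le\alpha$ with probability at least $2/3$. Here $\tilde O$ hides powers of $\log(2dm/(\alpha\eps))$ and of $\log\log(2R)$.
\end{theorem}

Section~\ref{sec:score} defines the score, Sections~\ref{sec:lemmata} and~\ref{sec:linear} show that it is nearly linear on random data, and Section~\ref{sec:full} gives the algorithm.

\subsection{The Score Function}\label{sec:score}

The input here is a list of vectors $w_{ij}\in\R^d$, for $i\in[n]$ and $j\in[m]$, with $\|w_{ij}\|\le d^{1/4}$. The variables are a direction $v\in\R^d$ and weights $\pi_1,\dots,\pi_n$. Put $\lambda=(m-1)/m$ and
\[
x_{ij}=\ip{w_{ij},v},\qquad P_i=\sum_jx_{ij},\qquad Q_i=\sum_jx_{ij}^2,\qquad F_i=\sum_jx_{ij}^4 .
\]
The objective is the degree-$6$ polynomial
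\[
\Phi=\sum_i\pi_i\Big[P_i+(P_i^2-Q_i)+(Q_i^2-F_i)\Big]-\frac\lambda n\Big(\sum_i\pi_iQ_i\Big)^2 .
\]
For $t\in[n]$, let $\cA_t$ consist of the constraints
\[
\|v\|^2\le1,\qquad 0\le\pi_i\le1,\qquad \pi_i(P_i^2+Q_i^2)\le1,\qquad \sum_i(1-\pi_i)\le t .
\]
The third constraint is always counted as having degree $5$.

\begin{definition}[Score]
For $\|y\|\le1$, let
\[
s(y)=\max\Big\{\sum_{t=1}^n\pE_t[\Phi-6t]\ :\ \sum_t\pE_t1=1,\ \ \sum_t\pE_tv=y\Big\},
\]
where each $\pE_t$ ranges over the pseudo-expectations for $\cA_t$.
\end{definition}

Informally, up to $t$ people may be discarded at a price of $6$ each. Mixing over $t$ keeps the score concave.

\begin{lemma}\label{lem:score}
The score satisfies the hypotheses of Lemma~\ref{lem:em}.
\end{lemma}

\begin{proof}
The score is concave because it maximizes a linear function over a convex set, under a linear constraint with right-hand side $y$. Taking $\pE_n$ to be evaluation at $(v,\pi)=(y,0)$ gives $s(y)\ge-6n$. Since $Q_i$ and $F_i$ are sums of squares and $P_i\le(1+P_i^2)/2$,
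\begin{equation}\label{eq:two}
\cA_t\ \vdash\ \pi_i\big[P_i+(P_i^2-Q_i)+(Q_i^2-F_i)\big]\le\pi_i\big[\tfrac12+\tfrac32(P_i^2+Q_i^2)\big]\le2 .
\end{equation}
Hence $s(y)\le2n$.

Now change the data of person $i$, and use primes for the new objective and constraints. Given $\pE_t$, define $\pE'[p]=\pE_t[p|_{\pi_i=0}]$ and $t'=\min\{t+1,n\}$. Setting $\pi_i=0$ turns each constraint of $\cA'_{t'}$ into a nonnegative combination of $1$ and constraints of $\cA_t$, without raising the degree. Indeed, the constraints of person $i$ become constants, and the last constraint becomes
\[
\Big[t-\sum_j(1-\pi_j)\Big]+(1-\pi_i)\ \text{ if } t<n,\qquad\qquad \sum_{j\ne i}\pi_j\ \text{ if } t=n .
\]
So $\pE'$ is a pseudo-expectation for $\cA'_{t'}$, with the same values as $\pE_t$ on $1$ and $v$.

We have $\Phi'|_{\pi_i=0}=\Phi|_{\pi_i=0}$. We also have $\cA_t\vdash\Phi-\Phi|_{\pi_i=0}\le2$, by \eqref{eq:two} and because $(\sum_j\pi_jQ_j)^2-(\sum_{j\ne i}\pi_jQ_j)^2$ is a sum of basic terms. Therefore $\pE'[\Phi'-6t']\ge\pE_t[\Phi-6t-8]$. Summing over $t$ gives $s'(y)\ge s(y)-8$, and the reverse inequality follows by symmetry.

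Finally, $s(y)$ is the value of a semidefinite program of polynomial size. Appendix~\ref{app} checks that it can be solved to high precision.
\end{proof}

\subsection{Technical Lemmata}\label{sec:lemmata}

In this subsection and the next, the $w_{ij}$ are independent copies of a random vector $w$. We fix $\Lambda\ge C_0\log(2nmd)$ for a large constant $C_0$, and $L\ge\sqrt{m\Lambda}$. We put
\[
g=m\,\E w,\qquad \Sigma=m\,\E ww^\top,\qquad \nu=\frac m{L^2}\le\frac1\Lambda,\qquad \kappa=\frac{m\,d^{(k-1)c_k}}{L^k},
\]
and we assume that
\begin{equation}\label{eq:model}
\|w\|\le d^{1/4},\qquad \E|\ip{w,v}|^k\le L^{-k}\ \text{ for all }\|v\|\le1,\qquad \|g\|\le\sqrt\nu .
\end{equation}
In particular $\Sigma\preceq\nu I$. The notation $\tilde O$ hides powers of $\Lambda$, and ``with high probability'' means with probability $1-O(\Lambda^{-2})$.

Write $b_i=1-\pi_i$ for the discarded weight, and let
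\[
\bar F=\sum_ib_iF_i,\qquad \bar Q=\sum_ib_iQ_i,\qquad \bar W=\sum_ib_iQ_i^2 .
\]

\begin{lemma}[Tail Certificate]\label{lem:cert}
Let $\Gamma=6\kappa n+d\Lambda+d$. With high probability, for all $t$,
\[
\cA_t\ \vdash\ \bar F^2\le\bar Q^2+\Gamma(\bar Q+\bar F).
\]
\end{lemma}

\begin{proof}
Index the $nm$ samples by $r$, and let $b_r=b_i$ when sample $r$ belongs to person $i$. Put $\omega_r=b_rx_r^2$ and $G_{rr'}=\ip{w_r,w_{r'}}$. Define
\[
H_r=\sum_{r'}G_{rr'}^2\,\one\{1<G_{rr'}^2\le\sqrt d\}\,w_{r'}w_{r'}^\top,\qquad
h_r=\sum_{r'}G_{rr'}^2\,\one\{G_{rr'}^2>\sqrt d\}.
\]

We first show that $\|H_r\|,h_r\le\Gamma$ for all $r$. Every summand in either sum has norm at most $d$. Condition on $w_r$ and set aside the term $r'=r$, so that the other terms are independent.

If $1<G^2\le\sqrt d$, then $G^2\le|G|^{k-2}d^{\max\{4-k,0\}/4}$. By H\"older's inequality and \eqref{eq:model}, every unit vector $v$ satisfies
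\[
\E\big[\ip{w,v}^2|\ip{w,w_r}|^{k-2}\big]\le L^{-k}d^{(k-2)/4}.
\]
So the expectation of the remaining terms of $H_r$ has norm at most $nmL^{-k}d^{\max\{k-2,2\}/4}=\kappa n$.

If $G^2>\sqrt d$, then $G^2\le|G|^kd^{-(k-2)/4}$. Since $\E|\ip{w,w_r}|^k\le L^{-k}d^{k/4}$, the remaining terms of $h_r$ have expectation at most $nmL^{-k}d^{1/2}\le\kappa n$. Fact~\ref{fact:conc}(a) and a union bound over $r$ now give $\|H_r\|,h_r\le\Gamma$ with high probability.

We turn to the sum-of-squares proof. We have $\bar F=\ip{vv^\top,\sum_r\omega_rw_rw_r^\top}$. By Cauchy--Schwarz and $\|v\|^2\le1$,
\[
\cA_t\ \vdash\ \bar F^2\le\Big\|\sum_r\omega_rw_rw_r^\top\Big\|_F^2=\sum_{r,r'}\omega_r\omega_{r'}G_{rr'}^2 ,
\]
in degree $10$. Split the pairs into three ranges.
\begin{itemize}
\item Pairs with $G_{rr'}^2\le1$ contribute at most $(\sum_r\omega_r)^2=\bar Q^2$.
\item For pairs with $1<G_{rr'}^2\le\sqrt d$, use $\omega_{r'}\le x_{r'}^2$. They contribute at most $\sum_r\omega_r\,v^\top H_rv\le\Gamma\bar Q$.
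\item For pairs with $G_{rr'}^2>\sqrt d$, use $2\omega_r\omega_{r'}\le\omega_r^2+\omega_{r'}^2$ and $\omega_r^2\le b_rx_r^4$. They contribute at most $\sum_rh_rb_rx_r^4\le\Gamma\bar F$.
\end{itemize}
Each of these steps has degree at most $6$ and uses only $0\le b_r\le1$ and $\|v\|^2\le1$.
\end{proof}

The next lemma controls the terms we added to $P_i$. Define
\[
Z_i=\sum_jw_{ij},\qquad U_i=\sum_{j\ne l}w_{ij}w_{il}^\top,\qquad D_{ij}=w_{ij}w_{ij}^\top-\frac\Sigma m,\qquad K_i=\sum_{j\ne l}D_{ij}\otimes D_{il}.
\]

\begin{lemma}[Fluctuations]\label{lem:fluct}
With high probability,
\[
\Big\|\sum_i(Z_i-g)\Big\|+\Big\|\sum_i(U_i-\lambda gg^\top)\Big\|+\Big\|\sum_iK_i\Big\|=\tilde O(\sqrt{nd\nu}+d).
\]
\end{lemma}

\begin{proof}
All three sums are centered. The first has expected squared norm at most $nd\nu$. For the other two we use Fact~\ref{fact:conc}(c).

\emph{Variances.} Drop the index $i$. Since $\|w\|^2\le\sqrt d$, we have $\E D_j^2\preceq\sqrt d\,(\nu/m)I$. Write $K=\sum_{j<l}(D_j\otimes D_l+D_l\otimes D_j)$. The product of two different summands has mean zero, so
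\[
\|\E K^2\|\le4\binom m2\|\E D_1^2\|^2\le2d\nu^2 .
\]
With $\xi_j=w_j-g/m$ and $\xi=\sum_j\xi_j$, we have
\[
U-\lambda gg^\top=\sum_{j<l}(\xi_j\xi_l^\top+\xi_l\xi_j^\top)+\lambda(\xi g^\top+g\xi^\top).
\]
Any vectors $a,b$ satisfy $(ab^\top+ba^\top)^2\preceq2\|b\|^2aa^\top+2\|a\|^2bb^\top$. So the expected squares of the two parts have norm at most $2d\nu^2$ and $4d\nu^2$, and $\|\E(U-\lambda gg^\top)^2\|\le12d\nu^2$.

\emph{Maxima.} Let $M=\sum_jw_jw_j^\top$. Then $U=ZZ^\top-M$, so $\|U-\lambda gg^\top\|\le\|Z\|^2+\|M\|+1$. Also $K=(M-\Sigma)^{\otimes2}-\sum_jD_j^{\otimes2}$ and $0\preceq\sum_j(w_jw_j^\top)^{\otimes2}\preceq M^{\otimes2}$, which gives $\|K\|\le2(\|M\|+1)^2$. Integrating the tails in Fact~\ref{fact:conc}(a) and (b) yields
\[
\big(\E\max_i\|M_i\|^4\big)^{1/2}=O(d\Lambda^2),\qquad \big(\E\max_i\|Z_i\|^4\big)^{1/2}=O(d\Lambda^2).
\]
Fact~\ref{fact:conc}(c) and Markov's inequality finish the proof.
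\end{proof}

\subsection{The Score Is Nearly Linear}\label{sec:linear}

\begin{proposition}[Upper Bound]\label{prop:up}
With high probability, for all $\|y\|\le1$,
\[
s(y)\le n\ip{g,y}+n\|g\|^2+\tilde O(\kappa n+d+\sqrt{nd\nu}).
\]
\end{proposition}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:cert} and~\ref{lem:fluct}. The claimed bound is affine in $y$. So it suffices to bound $\pE[\Phi-6t]$ for a single pseudo-expectation for $\cA_t$ with $\pE1=1$ and $\pE v=y$.

Let $S=v^\top\Sigma v$, so that $\cA_t\vdash0\le S\le1$. Define
\begin{align*}
q_i&=P_i+(P_i^2-Q_i)+(Q_i^2-F_i)-2\lambda SQ_i+\lambda S^2\\
&=\ip{Z_i,v}+v^\top U_iv+(v\otimes v)^\top K_i(v\otimes v).
\end{align*}
By the second expression and Lemma~\ref{lem:fluct},
\begin{equation}\label{eq:all}
\pE\sum_iq_i\le n\ip{g,y}+n\|g\|^2+\tilde O(\sqrt{nd\nu}+d).
\end{equation}

Since $(\sum_i\pi_iQ_i-nS)^2$ is a square,
\[
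\cA_t\ \vdash\ \Phi\le\sum_i\pi_i(q_i-\lambda S^2)+\lambda nS^2=\sum_iq_i+\sum_ib_i(\lambda S^2-q_i).
\]
Using $-P_i-P_i^2\le1/4$, then $S\le1$, and then $3Q_i\le(Q_i^2+9)/2$, we get
\[
\cA_t\ \vdash\ \lambda S^2-q_i\le\tfrac14+3Q_i-Q_i^2+F_i\le5-\tfrac12Q_i^2+F_i .
\]
Multiplying by $b_i$ and summing gives
\begin{equation}\label{eq:out}
\pE\Phi\le\pE\sum_iq_i+5t-\tfrac12\pE\bar W+\pE\bar F .
\end{equation}

Let $f=\pE\bar F$ and $h=(\pE\bar Q^2)^{1/2}$, both nonnegative. Lemma~\ref{lem:cert} gives $f^2\le h^2+\Gamma(h+f)$, so $f\le h+\Gamma$. Moreover,
\[
t\bar W-\bar Q^2=\Big(t-\sum_ib_i\Big)\bar W+\sum_{i<i'}b_ib_{i'}(Q_i-Q_{i'})^2
\]
is a sum of basic terms. Hence $h\le(t\,\pE\bar W)^{1/2}\le(t+\pE\bar W)/2$. Substituting in \eqref{eq:out} gives $\pE\Phi-6t\le\pE\sum_iq_i+\Gamma$, and \eqref{eq:all} completes the proof.
\end{proof}

\begin{proposition}[Lower Bound]\label{prop:low}
Let $v^*=g/(2\|g\|)$, or $v^*=0$ if $g=0$. With high probability,
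\[
s(v^*)\ge n\|g\|/2-\tilde O(\kappa n+1+\sqrt{n\nu}).
\]
\end{proposition}

\begin{proof}
We may assume $\kappa\Lambda^k\le1$, since otherwise the claim follows from $s\ge-6n$. We exhibit a feasible point with $v=v^*$. Call person $i$ \emph{regular} if $|x_{ij}|\le1/\Lambda$ for all $j$, and let $\pi_i$ be the indicator of this event.

For $x=\ip{w,v^*}$, we have $p:=\Pr[|x|>1/\Lambda]\le\Lambda^kL^{-k}\le\kappa\Lambda^k/m$. By Markov's inequality, with high probability the number $n'$ of regular people satisfies $n-n'\le\kappa\Lambda^{k+2}n$.

Condition on the set of regular people. Their $x_{ij}$ are independent copies of $x$ conditioned on $|x|\le1/\Lambda$. Let $g'/m$ and $S'/m$ be the first two moments of this law. Then $S'\le\nu$, and
\[
\big|g'-\|g\|/2\big|\le p|g'|+m\,\E\big[|x|\,\one\{|x|>1/\Lambda\}\big]\le2\kappa\Lambda^{k-1},
\]
where we used $|g'|\le m/\Lambda$. In particular $|g'|\le1/4$. By Bernstein's inequality, a regular person has $|P_i|\le1/2$ and $Q_i\le1/2$ except with probability $e^{-\Omega(\Lambda)}$. So with high probability $(v^*,\pi)$ satisfies $\cA_t$ for $t=\max\{1,n-n'\}$.

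For a regular person, the four quantities $P_i$, $P_i^2-Q_i$, $Q_i^2-F_i$ and $Q_i$ have means $g'$, $\lambda g'^2$, $\lambda S'^2$ and $S'$. Each has variance $O(\nu)$. For the middle two, this follows from
\[
\operatorname{Var}\Big(\sum_{j\ne l}z_jz_l\Big)\le2V^2+4(m\,\E z_1)^2V,\qquad V=m\operatorname{Var}z_1,
\]
which holds for i.i.d.\ $z_j$, applied with $z_j=x_{ij}$ and with $z_j=x_{ij}^2$. By Chebyshev's inequality, with high probability all four sums over regular people are within $\xi=\Lambda\sqrt{n\nu}$ of their means. Then
\[
\Phi(v^*,\pi)\ge n'g'+\lambda n'S'^2-3\xi-\frac\lambda n(n'S'+\xi)^2\ge n'g'-5\xi-\xi^2/n .
\]
Since $s(v^*)\ge\Phi(v^*,\pi)-6t$, the bounds on $g'$ and $n-n'$ give the claim.
\end{proof}

\subsection{Full Algorithm}\label{sec:full}

If $\alpha\ge1/\sqrt m$, then Fact~\ref{fact:hkm} already proves Theorem~\ref{thm:upper}, so assume otherwise. After rescaling, we may also assume $\sigma_k(\cD)\le1/5$. For large constants $C_1,C_2,C_3$ depending on $k$, set
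\[
\Lambda=C_1\log\frac{2dm}{\alpha\eps},\qquad
L=\sqrt{m\Lambda}+d^{c_k}\Big(\frac{\Lambda^{C_2}}\alpha\Big)^{\frac1{k-1}},\qquad
n_0=\Big\lceil\Lambda^{C_3}\Big(\frac d{\alpha^2m}+\frac{dL}{\alpha m\eps}\Big)\Big\rceil .
\]
We choose $C_1$ last, so that $\Lambda\ge\max\{400,\,C_0\log(2n_0md)\}$.

\begin{algo}\label{alg}\upshape
Each call to a private subroutine uses fresh people and privacy parameter $\eps$.
\begin{enumerate}
\item Use Fact~\ref{fact:hkm} to find an estimate $\theta_0$ of $\mu$ with error $1/5$.
\item For every later sample $X$, write $X-\theta_0=X^\lo+X^\hi$. Here $X^\lo=X-\theta_0$ if $\|X-\theta_0\|\le Ld^{1/4}/2$, and $X^\lo=0$ otherwise.
\item Use Fact~\ref{fact:hkm} to find an estimate $\hat\mu^\hi$ of $\E X^\hi$ with error $\alpha/2$.
\item Set $\tau=1/(5\sqrt m)$. Use Fact~\ref{fact:hkm} to find an estimate $\theta$ of $\E X^\lo$ with error $\tau$.
\item While $\tau>\alpha/2$, do the following with $n_0$ people.
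\begin{enumerate}
\item Let $w_{ij}=(X_{ij}^\lo-\theta)/L$, replacing it by $0$ if its norm exceeds $d^{1/4}$.
\item Draw $y$ using Lemma~\ref{lem:em}, with the score $s$ and $\beta=\Lambda^{-2}$.
\item Update $\theta\leftarrow\theta+\tau y$, and then $\tau\leftarrow0.7\tau$.
\end{enumerate}
\item Return $\theta_0+\theta+\hat\mu^\hi$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{Analysis of privacy and running time.} Given the earlier outputs, each step is $\eps$-DP and runs in polynomial time, by Fact~\ref{fact:hkm} and Lemmas~\ref{lem:em} and~\ref{lem:score}. The steps use disjoint people. There are at most $\Lambda$ rounds.

\textbf{Analysis of accuracy.} Suppose that Step 1 succeeds. Then every unit projection of $X-\theta_0$, and so also of $X^\lo$ and $X^\hi$, has $L_k$ norm at most $2/5$. By Minkowski's inequality, $\|X-\theta_0\|$ has $L_k$ norm at most $2\sqrt d/5$. Hence $\Pr[X^\hi\ne0]\le(d^{1/4}/L)^k$. H\"older's inequality then gives, for unit $v$,
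\[
\E\ip{X^\hi,v}^2\le(d^{1/4}/L)^{k-2}\le d^{(k-1)c_k}L^{2-k}\le\alpha L .
\]
So Step 3 may take $\varsigma^2=\alpha L$, and it needs $\tilde O(dL/(\alpha m\eps)+d/\eps)$ people. Steps 1 and 4 need $\tilde O(d\log R/\eps)$ people. With the loop, the total is $\tilde O(n_0+d\log R/\eps)$, which is the stated bound.

Let $\Delta=\E X^\lo-\theta$. We show that the loop maintains $\|\Delta\|\le\tau$. If this holds at the start of a round, then $\|\theta\|\le3/5$. So no $w_{ij}$ is replaced, and \eqref{eq:model} holds with $g=m\Delta/L$. By Lemma~\ref{lem:em} and Propositions~\ref{prop:up} and~\ref{prop:low}, with probability $1-O(\Lambda^{-2})$ we have $\|y\|\le1/2$ and
\[
2\ip{g,y}\ge\|g\|-2\|g\|^2-\tilde O\Big(\kappa+\sqrt{d\nu/n_0}+\frac d{\eps n_0}\Big).
\]
Multiplying by $L/m$ and using $\|g\|\le\sqrt\nu\le1/20$ gives
\[
2\ip{\Delta,y}\ge\|\Delta\|-\frac\tau{10}-\tilde O\left(\frac{d^{(k-1)c_k}}{L^{k-1}}+\sqrt{\frac d{mn_0}}+\frac{dL}{m\eps n_0}\right).
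\]
For large $C_2$ and $C_3$, the last term is at most $\alpha/20\le\tau/10$. Therefore
\[
\|\Delta-\tau y\|^2\le\|\Delta\|^2-\tau\Big(\|\Delta\|-\frac\tau5\Big)+\frac{\tau^2}4\le0.45\,\tau^2\le(0.7\tau)^2 ,
\]
as required. At the end $\|\Delta\|\le\alpha/2$, so the output has error at most $\alpha$. The total failure probability is $0.03+O(1/\Lambda)\le1/3$.
\end{proof}

\section{Computational Lower Bounds for Pure-DP}

In this section all parameters are efficiently computable functions of the dimension, and they and their reciprocals are polynomially bounded. As usual for average-case reductions, we allow exact Gaussian samples.

\begin{theorem}\label{thm:lower}
Assume Conjecture~\ref{conj} and fix $\gamma>0$. Let $\eps\le1$, and suppose that $n\ge d/\eps$ and $n^3m^2\eps^2\le d^{4-\gamma}$. Then no polynomial-time person-level $\eps$-DP estimator achieves error
\[
\alpha=10^{-4}\sqrt{d/(\eps nm)}
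\]
with probability $2/3$, for all large $d$, on all Gaussians with mean of norm at most $1$ and covariance at most $I$.
\end{theorem}

\subsection{The Testing Problem}

Fix $\eta\in(0,1/2]$. We build a random vector $z\in\R^m$ that agrees with $\cN(0,I_m)$ in its first three moments, but usually behaves like a shifted Gaussian.

Let $K=2/\eta$. Let $\chi$ take the values $-1$, $K$ and $-2K$ with probabilities proportional to
\[
1,\qquad\frac{4-K^{-2}}{3K},\qquad\frac{1-K^{-2}}{6K}.
\]
Then $p_0:=\Pr[\chi=-1]\ge1-\eta$ and $\E\chi=\E\chi^3=0$. Also $\E\chi^2=p_0(1+2K-1/K)\in[K,3K]$. Put $c=a\chi$, where $a>0$ is chosen so that $\E c^2=1/2$. Thus
\[
\eta/12\le a^2\le\eta/4\qquad\text{and}\qquad c^2\le4/\eta .
\]
Independently, let $\vartheta=-1/2$ with probability $1-\eta$, and $\vartheta=(1-\eta)/(2\eta)$ otherwise. Then $\E\vartheta=0$, $\E|\vartheta|\le1$ and $|\vartheta|\le1/\eta$. Define
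\[
z=\Big(c+\frac{G}{\sqrt2}\Big)\frac{\one}{\sqrt m}+\sqrt{1+\vartheta}\;G^\perp ,
\]
where $G$ is a standard Gaussian and $G^\perp$ is an independent standard Gaussian in the subspace orthogonal to the all-ones vector $\one$.

\begin{definition}[Hidden Direction Problem]
The input is $X_{ij}\in\R^p$, for $i\in[n]$ and $j\in[m]$. Under the \emph{null} distribution these are independent $\cN(0,I_p)$ vectors. Under the \emph{planted} distribution, draw a uniform unit vector $u$. For each person $i$, the vector $(\ip{X_{ij},u})_{j\le m}$ is an independent copy of $z$, and the components orthogonal to $u$ are independent standard Gaussians.
\end{definition}

Call a planted person \emph{typical} if $c=-a$ and $\vartheta=-1/2$. This has probability at least $1-2\eta$. A typical person holds $m$ independent samples from
\begin{equation}\label{eq:typ}
\cN\big(-au/\sqrt m,\ I-uu^\top/2\big).
\end{equation}

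\begin{conjecture}\label{conj}
Fix $\gamma>0$, and suppose that $n\ge p/4$ and $nm^2\le\eta^2p^{2-\gamma}$. Then no polynomial-time test has acceptance probabilities under the two distributions that differ by at least $1/2$ for all large $p$.
\end{conjecture}

For $m=1$ this is non-Gaussian component analysis with three matching moments \cite{DKS17}. The standard evidence for such a statement is a bound on the low-degree likelihood ratio \cite{KWB19}. Let $\mathrm{Adv}_D$ be the supremum of $\E_{\rm planted}f/(\E_{\rm null}f^2)^{1/2}$ over polynomials $f$ of degree at most $D$. Low-degree bounds do not imply hardness in general \cite{HW21,BHJK25,JV26}, so we assume hardness only for this problem. Its planted distribution contains independent Gaussian noise of variance at least $1/2$ in every direction.

\begin{lemma}\label{lem:ld}
Let $n\ge p/4$, and suppose that $\xi=nm^2D^2/(\eta^2p^2)$ is below a small absolute constant. Then $\mathrm{Adv}_D^2\le\exp(O(\xi))$. In particular, in the range of Conjecture~\ref{conj}, $\mathrm{Adv}_D=1+o(1)$ for all $D\le p^{\gamma/3}$.
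\end{lemma}

\begin{proof}
Let $h_\beta$ denote the orthonormal Hermite polynomials, and put $f(x)=\sum_\beta(\E h_\beta(z))^2x^{|\beta|}$. View the input as a matrix $X\in\R^{nm\times p}$. For unit vectors $u,u'$, under the null distribution,
\[
\E\,h_\beta(Xu)h_{\beta'}(Xu')=\ip{u,u'}^{|\beta|}\,\one\{\beta=\beta'\}.
\]
Given $u$, the degree-$D$ part of the likelihood ratio is $\sum_{|\beta|\le D}(\E_{\rm planted}h_\beta(Xu))\,h_\beta(Xu)$. Averaging over $u$ and taking the squared norm gives
\[
\mathrm{Adv}_D^2=\sum_{t\le D}\E\ip{u,u'}^t\cdot[x^t]f(x)^n ,
\]
where $u,u'$ are independent and $[x^t]$ extracts a coefficient. The coefficients are nonnegative, and $0\le\E\ip{u,u'}^t\le(t/p)^{t/2}$. So $\mathrm{Adv}_D^2\le f(x)^n$ at $x=\sqrt{D/p}$. Since $n\ge p/4$, we have $mx^2/\eta^2\le4\xi$, so the geometric series below converge.

The series $f$ is unchanged by rotations of $\R^m$. It therefore factors as $f_0f_\perp$, for the two independent parts of $z$.

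Write $z_0=c+G/\sqrt2$. The coefficients of $f_0$ in degrees $1$, $2$ and $3$ vanish. For $t\ge4$,
\[
|\E h_t(z_0)|=\frac{|\E(c+\mathrm iG/\sqrt2)^t|}{\sqrt{t!}}\le2^t(\E|c|^t+1)\le2^{t+1}(4/\eta)^{(t-2)/2}.
\]
Hence $f_0(x)\le1+\eta^2\sum_{t\ge4}(16x/\eta)^t=1+O(x^4/\eta^2)$.

A univariate $\cN(0,1+\vartheta)$ variable has Hermite coefficient $\vartheta^j(2j-1)!!/\sqrt{(2j)!}$ in degree $2j$, and $0$ in odd degrees. So at most $m^j$ multi-indices of degree $2j$ contribute to $f_\perp$, each with coefficient at most $|\E\vartheta^j|$ in absolute value. This is $0$ for $j=1$ and at most $\eta^{1-j}$ in general. Hence
\[
f_\perp(x)\le1+\eta^2\sum_{j\ge2}(mx^2/\eta^2)^j=1+O(m^2x^4/\eta^2).
\]
Together these give $f(x)^n\le\exp(O(nm^2x^4/\eta^2))=\exp(O(\xi))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose that such an estimator exists. Set $p=4d$ and $\eta=d/(40\eps n)$. Then $n\ge p/4$ and $nm^2/\eta^2\le1600\,d^{2-\gamma}$, so Conjecture~\ref{conj} applies with $\gamma/2$. By rescaling, we get an $\eps$-DP estimator $M$ for Gaussians with mean of norm at most $4$ and covariance at most $16I$. Its error is $\alpha'=4\alpha\le\sqrt{\eta/m}/200$.

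The test draws $A\in\R^{d\times4d}$ with independent $\cN(0,1/d)$ entries, and $\mu\sim\cN(0,I/(dm))$. It forms $Y_{ij}=AX_{ij}+\mu$, and accepts if $\|M(Y)-\mu\|\le\alpha'$. With probability $1-o(1)$, we have $\|\mu\|\le2$ and all singular values of $A$ lie in $[1/2,4]$.

\emph{Null case.} The $Y_{ij}$ are independent draws from $\cN(\mu,AA^\top)$. So the test accepts with probability at least $2/3-o(1)$.

\emph{Planted case.} Fix $u$. Replace the samples of each atypical person by fresh samples from \eqref{eq:typ}, and let $Y^0$ be the resulting image under $x\mapsto Ax+\mu$. By Markov's inequality, with probability $0.9$ the datasets $Y$ and $Y^0$ differ in at most $20\eta n=d/(2\eps)$ people. Define
\[
A'=A(I-uu^\top/2)^{1/2},\qquad h=A'u,\qquad \delta=\sqrt2\,a,\qquad \mu'=\mu-\delta h/\sqrt m .
\]
Then $\sqrt{\eta/6}\le\delta\le1$, and $Y^0$ consists of independent draws from $\cN(\mu',A'A'^\top)$. Let $\mathcal E$ be the event that
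\[
\|M(Y^0)-\mu'-\delta h/\sqrt m\|\le\alpha'\quad\text{and}\quad A'A'^\top\succeq I/9 .
\]
The second condition holds whenever the singular values of $A$ are at least $1/2$. By group privacy, the test accepts with probability at most $0.1+o(1)+e^{d/2}\Pr[\mathcal E]$. It remains to show that $\Pr[\mathcal E]\le e^{-d}$.

We compare with a reference law in which $A'$ has independent $\cN(0,1/d)$ entries and $\mu'\sim\cN(0,2I/(dm))$ is independent of $A'$. Under the true law, $h\sim\cN(0,I/(2d))$, and $A'$ has the reference distribution on $u^\perp$. So the density ratio for $A'$ is $2^{d/2}e^{-d\|h\|^2/2}$. Given $A'$, the true law of $\mu'$ is $\cN(-\delta h/\sqrt m,I/(dm))$. By the inequality $\|x+x'\|^2\ge\|x\|^2/2-\|x'\|^2$, its density ratio is at most $2^{d/2}e^{d\delta^2\|h\|^2/2}$. Since $\delta\le1$, the joint density ratio is at most $2^d$.

Under the reference law, $h=(A'A'^\top)^{1/2}\omega$, where $\omega$ is distributed as the first $d$ coordinates of a uniform unit vector in $\R^{4d}$ and is independent of $(A'A'^\top,\mu')$. It is therefore also independent of $M(Y^0)$. Conditioned on $A'A'^\top$, $\mu'$ and $M(Y^0)$, the event $\mathcal E$ forces $\omega$ into a fixed ball of radius
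\[
\rho=3\alpha'\sqrt m/\delta\le0.04 .
\]
The density of $\omega$ is at most $\pi^{-d/2}\,\Gamma(2d)/\Gamma(3d/2)\le(2d/\pi)^{d/2}$, where $\Gamma$ is now the gamma function. The ball has volume at most $(2\pi e/d)^{d/2}\rho^d$. Hence
\[
\Pr[\mathcal E]\le2^d(2\sqrt e\,\rho)^d\le e^{-d}.
\]
The two acceptance probabilities differ by at least $2/3-0.1-o(1)>1/2$, contradicting the conjecture.\qed

\subsection{Proof of Corollary~\ref{cor:main}}

If $m\ge d^{1/2+\gamma}$, then \eqref{eq:thr} holds. Theorem~\ref{thm:upper} gives the upper bound, and the lower bound in \eqref{eq:opt} matches it.

If $m\le d^{1/2-\gamma}$, then Fact~\ref{fact:hkm} gives the upper bound. For the lower bound, note that a Gaussian with covariance at most $I/k$ has $\sigma_k\le1$. So our estimator, after rescaling, has error $\sqrt k\,\alpha$ on the Gaussians in Theorem~\ref{thm:lower}. Take $n=\lfloor10^{-8}d/(k\ba^2\eps)\rfloor$. Then $n\ge d/\eps$ and
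\[
n^3m^2\eps^2\le\frac{d^3m^2}{\ba^6\eps}\le d^{4-\gamma/4}.
\]
So Theorem~\ref{thm:lower} shows that $n$ people do not suffice. Fewer people do not suffice either, since an estimator may ignore people.

Finally, suppose that Theorem~\ref{thm:i1} held with some $c<c_k$. Take $m=\lfloor d^{1/2-\gamma}\rfloor$ and $\ba=\eps=d^{-\gamma/4}$. The third term would be
\[
\frac{d^{1+c}}{\ba^{k/(k-1)}\,m^{(k-2)/(2(k-1))}\,\eps}=d^{\,1+c-c_k+O(\gamma)},
\]
which is at most $d$ when $\gamma$ is small. Then $\tilde O(d^{1+\gamma/2})$ people would suffice. This contradicts the lower bound $\Omega(d^{1+3\gamma/4})$ just proved.\qed

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:em}]
We use the following standard result \cite{AK91,LV06}; see \cite{BST14,HKM22} for its use in privacy. Suppose that $f$ is concave and $\ell$-Lipschitz on a ball of radius $1/2$, and can be evaluated to any precision in polynomial time. Then one can sample from the density proportional to $e^f$, within total variation distance $\zeta$, in time polynomial in $d$, $\ell$ and $\log(1/\zeta)$.

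By concavity and boundedness, $s_X$ is $24n$-Lipschitz on the ball of radius $1/2$. A sample from the density proportional to $e^{\eps s_X/32}$ on this ball is $(\eps/2)$-DP. Shrinking the ball toward a maximizer by a factor $24n$ gives a set with a $(24n)^{-d}$ fraction of the volume, on which the score is within $1$ of its maximum. So with probability $1-\beta/3$, the sample has score within $O((d\log(24n)+\log(3/\beta))/\eps)$ of the maximum.

Round the sample toward zero to the grid of side $1/(24nd)$ in $[-1/2,1/2]^d$. This changes the score by at most $1$. The grid has $N=e^{O(d\log(2nd))}$ points. With probability $\beta/3$, output a uniform grid point instead. This ideal mechanism is $(\eps/2)$-DP and gives each grid point probability at least $\beta/(3N)$. Running the sampler with $\zeta=\beta\eps/(100N)$ changes each of these probabilities by a factor within $e^{\pm\eps/4}$. The implemented mechanism is therefore $\eps$-DP, and it fails with probability at most $\beta$.
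\end{proof}

\begin{proof}[Computing the score]
The variables are the values of each $\pE_t$ on monomials of degree at most $12$. For each product $\varphi$ of constraints, the matrix $(\pE_t[\varphi\,\mathsf m\mathsf m'])_{\mathsf m,\mathsf m'}$, indexed by monomials of degree at most $(12-\deg\varphi)/2$, must be positive semidefinite. There are polynomially many such conditions. The constraints give $v_j^2\le1$ and $\pi_i^2\le1$, so by Cauchy--Schwarz every variable has absolute value at most $\pE_t1\le1$.

For $\|y\|\le1/2$, we construct a strictly feasible solution. Let each $\pE_t$ be $1/(4n)$ times the average over a small cube centered at $v=0$ and $\pi_i=1-1/(2n)$. Add to $\pE_n$ three quarters of the average over a small cube centered at $v=4y/3$ and $\pi_i=\rho$. The total mass is $1$ and the mean of $v$ is $y$.

Since $\|w_{ij}\|\le d^{1/4}$, we can take $\rho$ and the side lengths to be $1/\poly(nmd)$ so that every constraint holds on the relevant cube with slack $1/\poly(nmd)$. The degree is constant, so each matrix above then has smallest eigenvalue at least $1/\poly(nmd)$. Within the affine space given by the equality constraints, the feasible set is thus bounded and contains an explicit ball of inverse-polynomial radius. The ellipsoid method \cite{GLS88} computes $s(y)$ within $2^{-b}$ in time polynomial in $b$ and the input size.
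\end{proof}

\end{document}
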